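# Exact Noise Thresholds for One-sided Tests of Gravitational Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantumness of the gravitational interaction between two oscillators can be certified by measuring only one of them. The existing witness of this kind tolerates only heating rates of second order in the coupling $g$, and it degrades when the unmeasured oscillator is warm. Here we introduce a multi-time witness, based on coherent states and heterodyne detection, that is valid against all classical-memory models, Gaussian or not. One mid-run measurement raises the tolerable damping about tenfold and removes the need for ground-state cooling. We then determine the exact noise threshold of all probe-only tests of a given duration and show that the new witness attains it. With two squeezing pulses on the unmeasured mass, the tolerable heating rate becomes first order in $g$ and approaches half the limit of two-sided entanglement tests.

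## I. Introduction

Table-top tests of quantum gravity ask whether the Newtonian interaction between two masses could be replaced by local operations and classical communication (LOCC). Most proposals look for entanglement [1,2] or benchmark the joint evolution [3], and so need access to both masses. For resonant oscillators the noise limit of entanglement tests is known: the coupling $g$ must exceed the thermal heating rate $\Gamma$ [4–7].

Beyer, Kim and Pikovski (BKP) [8] showed that access to one mass is enough. Building on Refs. [9,10], they compare two snapshots of the reduced dynamics of a probe oscillator and certify that its partner has acted as a quantum memory. For a hot bath and a run of duration $T\ll1/g$, their critical damping rate corresponds to

$$
\Gamma\lesssim0.035\,g^2T\quad(\bar n=0),\qquad \Gamma\lesssim\frac{g^2T}{64\,\bar n}\quad(\bar n\gg1), \tag{1}
$$

where $\bar n$ is the initial occupation of the partner. In their example this is seven orders of magnitude below the two-sided limit, even with ground-state cooling. We know of no later improvement of Eq. (1). Multi-time witnesses of quantum memory exist [11–13], but they are built on semidefinite programs for finite-dimensional systems and give no thresholds for oscillators.

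In this paper we determine how much noise a one-sided test can tolerate. The two snapshots of Ref. [8] turn out to be almost exhausted by Eq. (1), so we add a measurement during the run. This gives the threshold $\Gamma<g^2T/4$ for every initial state of the partner, and $\Gamma<g^2T/3$ for its ground state. We prove that no experiment on the probe alone does better, by finding the exact point at which a classical memory reproduces all probe statistics. Finally, we show that squeezing the partner, without measuring it, raises the threshold to $\Gamma<g/2$ at any duration.

## II. Quantum memory at several times

A probe $\mathcal P$ interacts with an unobserved system $\mathcal M$, the memory. The times $0=t_0<t_1<\dots<t_J=T$ divide a run into $J$ slots. Supplying a fresh probe state at the start of each slot and collecting it at the end defines a channel $\mathcal W$ from $J$ inputs to $J$ outputs. This channel fixes the statistics of all interventions at the times $t_k$, including adaptive and ancilla-assisted ones [14]. We treat interventions as instantaneous and assume that the environment learns about them only through the probe.

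The process has *classical memory* [11] if

$$
\mathcal W=\sum_{i_1,\dots,i_J}\mathcal C_1^{i_1}\otimes\mathcal C_2^{i_2|i_1}\otimes\dots\otimes\mathcal C_J^{i_J|i_1\dots i_{J-1}} . \tag{2}
$$

Each $\mathcal C_k$ is an instrument that may depend on the earlier outcomes, and the sums may be integrals. For two slots with no measurement in between, Eq. (2) gives the classical decomposition used by BKP. A violation of our witness also has the same meaning as theirs: either the gravitational interaction is not LOCC, or gravity itself stores quantum information (App. A).

## III. Two gravitationally coupled oscillators

We use the rotating-wave model of Ref. [8] and allow the two baths to differ. The oscillators have masses $m$ and $M$, frequency $\omega$ and separation $d$, so that $g=G\sqrt{mM}/(d^3\omega)$. With a suitable phase of the memory mode $A$, the interaction with the probe mode $a$ is $H=i\hbar g(a^\dagger A-aA^\dagger)$, and

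$$
\frac{d}{dt}\begin{pmatrix}a\\A\end{pmatrix}=K\begin{pmatrix}a\\A\end{pmatrix}+\begin{pmatrix}\xi_P\\\xi_M\end{pmatrix},\qquad K=\begin{pmatrix}-\gamma_P/2&g\\-g&-\gamma_M/2\end{pmatrix}. \tag{3}
$$

The thermal noises are independent, with $\langle\xi_j^\dagger(t)\xi_j(t')\rangle=\gamma_jN_j\delta(t-t')$. The heating rates are $\Gamma_j=\gamma_j(N_j+\tfrac12)$. For equal baths we write $\gamma$, $\bar N$ and $\Gamma$. Unless stated otherwise, the memory starts in a thermal state with occupation $\bar n$.

In this model, better processing of the two BKP snapshots cannot help much. For $\bar N\gg1$ and $gT\ll1$, they have a classical-memory realization once $\Gamma>0.037\,g^2T$ at $\bar n=0$, and once $\Gamma>g^2T/(64\bar n+16)$ in general (App. F). Going substantially beyond Eq. (1) requires different data.

### A. The protocol

At the start of slot $k$ the probe is prepared in a coherent state $|\alpha_k\rangle$. The amplitudes are independent circular Gaussian variables with $\mathbb E|\alpha_k|^2=\nu$, for any $\nu>0$. At the end of the slot the probe is measured by heterodyne detection, with outcome $\mu_k$. No phase flip is applied, because the echo is formed afterwards in the data.

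### B. The witness

Choose complex weights $u_k,u_k'$ and form

$$
Z=\sum_k\left(u_k\mu_k+u_k'\mu_k^*\right).
$$

Linear regression of $Z$ on the inputs gives the coefficients and the residual variance

$$
v_k=\frac{\mathbb E[Z\alpha_k^*]}{\nu},\qquad v_k'=\frac{\mathbb E[Z\alpha_k]}{\nu},\qquad R=\operatorname{Var}Z-\nu\sum_k\left(|v_k|^2+|v_k'|^2\right),
$$

where $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$. Every classical-memory process with finite second moments satisfies

$$
w:=R-\sum_k\max\left\{|u_k|^2+|v_k'|^2,\;|u_k'|^2+|v_k|^2\right\}\ \ge\ 0 . \tag{4}
$$

The proof in App. A assumes neither Gaussianity nor linearity of the dynamics.

Without the primed terms, Eq. (4) says that each slot with gain, $|v_k|>|u_k|$, must add the noise of a quantum-limited amplifier. A quantum memory can instead offset the gain in one slot against the loss in another. The single-slot bound is a form of Caves' amplifier limit [15], as extended to non-Gaussian and probabilistic operations by Namiki [16]. We combine the slots in the manner of variance criteria for entanglement [17].

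### C. Scaling of the witness

Take equal baths and two slots of length $\tau=T/2$, with $u_k'=0$, $u_2=1$ and $u_1=-e^{-\gamma\tau/2}\cos g\tau$. The initial memory operator then cancels from $Z$. For *any* initial state of $\mathcal M$ we obtain (App. B)

$$
w=\bar N\left(1-e^{-2\gamma\tau}\right)-e^{-\gamma\tau}\left(e^{-\gamma\tau}-\cos^2g\tau\right)_+ , \tag{5}
$$

where $(y)_+=\max\{y,0\}$. For $gT\ll1$ the witness is negative when

$$
\Gamma<\tfrac14\,g^2T . \tag{6}
$$

For a hot memory this exceeds Eq. (1) by a factor $16\bar n$.

If $\bar n$ is known, unequal slots do better. Take $u_2=-u_1=1$ and make the second slot longer than the first by $T/(4\bar n+3)$. For $\bar N\gg1$ and $gT\ll1$ the condition becomes

$$
\Gamma<\frac{\bar n+1}{4\bar n+3}\,g^2T . \tag{7}
$$

At $\bar n=0$ this is about ten times Eq. (1).

At zero temperature, $\bar N=\bar n=0$, equal slots with $u_1=0$ and $u_2=1$ give $w=-e^{-2\gamma\tau}\sin^4g\tau$. The upper limit on the vacuum damping found in Ref. [8] therefore disappears.

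### D. The exact threshold

We now allow arbitrary experiments on the probe. For $\gamma_P,N_P>0$ define

$$
F(x)=\gamma_M(x-N_M)+\frac{g^2}{\gamma_P}\max\left\{\frac{x^2}{N_P},\frac{(x+1)^2}{N_P+1}\right\},\qquad T_*=\int_{-\infty}^{\bar n}\frac{dx}{F(x)} , \tag{8}
$$

with $T_*=\infty$ unless $F$ is positive everywhere. Our main result is that $T_*$ separates the classical from the quantum regime exactly.

- **If $T<T_*$,** the process has classical memory for every division into slots. No experiment on the probe can then reveal quantum memory (App. C).
- **If $T>T_*$,** there are finitely many slots and real weights for which $w<0$ (App. D).

Neither statement assumes weak coupling, short times or high temperature in Eq. (3).

For hot baths, $N_j\to\infty$ at fixed $\Gamma_j$, the integral simplifies. With $\epsilon=\sqrt{\Gamma_P\Gamma_M}/g$,

$$
T_*=\frac{\Gamma_P}{g^2\epsilon}\left[2\operatorname{artanh}2\epsilon-\operatorname{artanh}\frac{\epsilon}{\bar n+1}\right]\qquad(\epsilon<\tfrac12), \tag{9}
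$$

and $T_*=\infty$ for $\epsilon>\frac12$. For $\epsilon\ll1$ the condition $T>T_*$ reduces to Eq. (7). One mid-run measurement is thus optimal to leading order in $gT$. Equation (9) also shows that, in this regime, cooling the memory can gain at most a factor $4/3$.

For equal baths and a hot memory, the critical heating rate at any duration is

$$
\Gamma_*=\frac g2\tanh\frac{gT}{2}. \tag{10}
$$

### E. Squeezing the memory

By Eq. (10), no control of the probe can remove the small factor $gT$. Open-loop control of the memory can. Squeezing is a known way to amplify weak interactions [18,19], and here it is applied to the unmeasured mass only. Equation (4) remains valid however imperfect these operations are, because the LOCC hypothesis already allows arbitrary local operations on $\mathcal M$.

Use four slots of length $\tau$. At $t_1$, an instantaneous pulse scales the two memory quadratures by $e^{r}$ and $e^{-r}$. At $t_3$, the inverse pulse is applied. For equal baths, $0<g\tau<\pi/2$ and any initial memory state, the weights of App. E give

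$$
w=e^{-\gamma\tau}\left[(2\bar N+1)\sinh\gamma\tau-\frac{\sin2g\tau}{2\Lambda}\right],\qquad \Lambda=\sqrt{1+\frac{2\cosh\gamma\tau-1}{e^{2r}\sin^2g\tau}} . \tag{11}
$$

For $g\tau\ll1$ the witness is negative when

$$
\Gamma<\frac g2\,\frac{e^rg\tau}{\sqrt{1+(e^rg\tau)^2}} . \tag{12}
$$

The tolerable heating grows in proportion to $e^r$ until it saturates at $g/2$, half the two-sided limit.

For general baths, App. E proves two statements.

- **If $g^2>4\Gamma_P\Gamma_M$,** then for every $T>0$ there are $\tau\le T/4$ and a finite $r$ with $w<0$, for any initial memory state.
- **If $g^2\le4\gamma_PN_P\Gamma_M$,** the process has classical memory at every duration, for every Gaussian initial state of $\mathcal M$ and every sequence of Gaussian channels applied to it.

The two boundaries differ only by the relative amount $1/(2N_P+1)$.

### F. Experimental considerations

The table evaluates the formulas above for the example of Ref. [8], with $g=3.93\times10^{-9}\,\mathrm s^{-1}$, $\bar N=2\times10^5$ and $T=1000\,$s. It lists the largest tolerable damping rate $\gamma$ in $\mathrm s^{-1}$.

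| Test | $\bar n=0.01$ | $\bar n=\bar N$ |
|---|---|---|
| BKP witness | $2.5\times10^{-21}$ | $6\times10^{-27}$ |
| Two slots, Eq. (7) | $2.6\times10^{-20}$ | $1.9\times10^{-20}$ |
| Two pulses, $e^r=10^3$ | $9.7\times10^{-18}$ | $9.7\times10^{-18}$ |
| Two pulses, $e^r=10^6$ | $6.9\times10^{-15}$ | $6.9\times10^{-15}$ |

The two-sided limit for these parameters is $\gamma\approx2\times10^{-14}\,\mathrm s^{-1}$.

These gains have costs. The probe must be measured and prepared again during the run, and both operations must be calibrated to the accuracy of $w$. As in Ref. [8], non-gravitational couplings and memory effects of the trap must be excluded.

The number of runs scales as $w^{-2}$. Without pulses $|w|$ is of order $10^{-12}$, as for the BKP witness. With $e^r=10^6$ it reaches about $7\times10^{-7}$, but such squeezing is far beyond present capabilities. We do not give a finite-sample or calibration analysis.

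## IV. Conclusions

We have determined the noise threshold of one-sided quantum memory tests for two gravitationally coupled oscillators. A single inequality for heterodyne data detects quantum memory whenever $T>T_*$, and an explicit classical model defeats every probe-only test when $T<T_*$.

The two drawbacks of Eq. (1) have different origins. The dependence on the memory temperature comes from using two snapshots, and one mid-run measurement removes it. The factor $gT$ is unavoidable as long as the memory is left alone, and two squeezing pulses remove it. Whether non-Gaussian control of the unmeasured mass can close the remaining factor of two to entanglement tests is open.

## Appendix A: Proof of the witness

**Separability.** Let each input be half of a two-mode squeezed vacuum $\Psi_\kappa$, with vector $\sqrt{1-\kappa^2}\sum_l\kappa^l|l,l\rangle$, reference mode $b_k$ and $\kappa^2=\nu/(1+\nu)$. Heterodyning $b_k$ with outcome $\beta_k$ prepares $|\alpha_k\rangle$, where $\alpha_k=\kappa\beta_k^*$ has the required distribution. The data therefore follow the Husimi distribution of $\chi=(\mathcal W\otimes\mathrm{id})[\Psi_\kappa^{\otimes J}]$. Under Eq. (2),

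$$
\chi=\sum_ip_i\bigotimes_k\chi_k^i , \tag{A1}
$$

where $\chi_k^i$ is a state of output $k$ and reference $k$.

LOCC gravity without a quantum memory of its own leads to the same form. In that case slot $k$ has product Kraus operators $P_k^i\otimes M_k^i$ on probe and memory, which may depend on the earlier classical record. With $M^i=M_J^i\cdots M_1^i$,

$$
\chi=\sum_i\operatorname{tr}\!\left[M^i\rho_{\mathcal M}M^{i\dagger}\right]\bigotimes_kP_k^i\,\Psi_\kappa\,P_k^{i\dagger}.
$$

This extends the argument in App. A of Ref. [8]. Local operations on $\mathcal M$ are absorbed into the $M_k^i$.

**One slot.** Take any state of two modes $a,b$, with heterodyne outcomes $\mu,\beta$. After a displacement we may assume zero means. For constants $f,f'$ put

$$
\zeta=u\mu+u'\mu^*-\kappa(f\beta^*+f'\beta),\qquad L=ua+u'a^\dagger-\kappa(fb^\dagger+f'b).
$$

Husimi moments are antinormally ordered moments. Reordering $L^\dagger L$ and $LL^\dagger$ gives

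$$
\mathbb E|\zeta|^2=\langle L^\dagger L\rangle+|u|^2+\kappa^2|f'|^2=\langle LL^\dagger\rangle+|u'|^2+\kappa^2|f|^2 .
$$

Hence $\operatorname{Var}\zeta\ge\max\{|u|^2+\kappa^2|f'|^2,\ |u'|^2+\kappa^2|f|^2\}$.

**All slots.** Given $i$ in Eq. (A1), the variables $\zeta_k$ are independent. The law of total variance therefore bounds $\operatorname{Var}\sum_k\zeta_k$ from below by the sum of the single-slot bounds. Also $\sum_k\zeta_k=Z-\sum_k(f_k\alpha_k+f_k'\alpha_k^*)$, and the variables $\alpha_k,\alpha_k^*$ are mutually orthogonal. Thus

$$
R+\nu\sum_k\left(|f_k-v_k|^2+|f_k'-v_k'|^2\right)\ge\sum_k\max\left\{|u_k|^2+\kappa^2|f_k'|^2,\ |u_k'|^2+\kappa^2|f_k|^2\right\}.
$$

If the second entry is the larger one in Eq. (4), choose $f_k=v_k/\kappa^2$ and $f_k'=v_k'$. Since $\kappa^{-2}=1+1/\nu$, we have $\kappa^2|f_k|^2-\nu|f_k-v_k|^2=|v_k|^2$. Otherwise choose $f_k=v_k$ and $f_k'=v_k'/\kappa^2$. This proves Eq. (4). ∎

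## Appendix B: Probe dynamics

Let the $u_k$ be real and $u_k'=0$. Define $\phi=(u,U)^\top$ by solving $\dot\phi=-K^\top\phi$ backward in each slot:

$$
\dot u=\tfrac{\gamma_P}{2}u+gU,\qquad \dot U=\tfrac{\gamma_M}{2}U-gu . \tag{B1}
$$

Here $u(t_k^-)=u_k$, the function $U$ is continuous, and $U(T)=0$. Integrating $\frac d{dt}(ua+UA)$ with Eq. (3) gives

$$
\sum_ku_ka_k^{\rm out}=\sum_ku(t_{k-1}^+)\,a_k^{\rm in}+\mathcal N,\qquad \mathcal N=U(0)A(0)+\int_0^T(u\xi_P+U\xi_M)\,dt .
$$

Hence $v_k=u(t_{k-1}^+)$, $v_k'=0$ and $R=\langle\mathcal N^\dagger\mathcal N\rangle+\sum_ku_k^2$, where

$$
\langle\mathcal N^\dagger\mathcal N\rangle=\bar nU(0)^2+\int_0^T\left(\gamma_PN_Pu^2+\gamma_MN_MU^2\right)dt . \tag{B2}
$$

The witness is

$$
w=\langle\mathcal N^\dagger\mathcal N\rangle-\sum_k\left(v_k^2-u_k^2\right)_+ . \tag{B3}
$$

If $U(0)=0$, the initial memory state does not enter.

A slot of length $\tau$ acts backward as

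$$
\begin{pmatrix}v_k\\U(t_{k-1})\end{pmatrix}=\begin{pmatrix}c_P&-s\\s&c_M\end{pmatrix}\begin{pmatrix}u_k\\U(t_k)\end{pmatrix}, \tag{B4}
$$

where the matrix is $e^{K^\top\tau}$. For equal baths, $c_P=c_M=c=\lambda\cos g\tau$ and $s=\lambda\sin g\tau$, with $\lambda=e^{-\gamma\tau/2}$.

The weights $u_2=1$, $u_1=-c$ give $(1,0)\mapsto(c,s)$ in slot 2 and $(-c,s)\mapsto(-\lambda^2,0)$ in slot 1. Throughout the run $|\phi|^2=e^{-\gamma(T-t)}$. Equations (B2) and (B3) then give Eq. (5). For $u_1=0$ one finds $v_1=-s^2$, which gives the zero-temperature result.

For Eq. (7), let the slots have lengths $(T\mp\delta)/2$ and take $u_2=-u_1=1$. To leading order, $U(t_1)=g(T+\delta)/2$, $U(0)=g\delta$ and $v_1^2-u_1^2=U(t_1)^2-U(0)^2$. Therefore

$$
w\simeq\Gamma T+g^2\left[(\bar n+1)\delta^2-\tfrac14(T+\delta)^2\right].
$$

The minimum lies at $\delta=T/(4\bar n+3)$ and yields Eq. (7).

## Appendix C: Classical memory for $T<T_*$

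**The critical time.** Write $F=\max\{F_0,F_1\}$ with the convex branches

$$
F_\sigma(x)=\gamma_M(x-N_M)+\frac{g^2(x+\sigma)^2}{\gamma_P(N_P+\sigma)},\qquad\sigma=0,1 .
$$

They cross at two points, one of which is $x_0=-\sqrt{N_P}/(\sqrt{N_P}+\sqrt{N_P+1})\in(-1,0)$. We have $F_0(0)\le0$ and $F_1(-1)\le0$. By convexity, $F(x_0)>0$ then implies $F\ge F(x_0)$ everywhere.

Let $x(t)$ solve

$$
\dot x=-F(x),\qquad x(0)=\bar n .
$$

If $F(x_0)\le0$, the solution cannot fall below $x_0$. It is also bounded above, so it exists for all times. Otherwise it decreases to $-\infty$ at time $T_*$. In both cases $x(t)$ is finite on $[0,T_*)$.

For hot baths, $F\to(g^2/\Gamma_P)\left[\max\{x^2,(x+1)^2\}-\epsilon^2\right]$. Splitting the integral at $x=-\frac12$ gives Eq. (9) by dominated convergence.

**The model.** We replace the memory by a complex number $z$ with $z(0)=0$, keep the drift $K$, and adjust the noise. The construction is a measurement-and-feedback model in the spirit of Refs. [4,5] and of quasifree quantum–classical dynamics [20]. Define

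$$
D_\sigma(t)=\begin{pmatrix}\gamma_P(N_P+\sigma)&g(x+\sigma)\\g(x+\sigma)&\gamma_M(N_M-x)-\dot x\end{pmatrix}. \tag{C1}
$$

Its determinant is $\gamma_P(N_P+\sigma)(F-F_\sigma)\ge0$, so both matrices are positive semidefinite. With $\Omega=\operatorname{diag}(1,0)$ they satisfy $D_1-D_0=-(K\Omega+\Omega K^\top)$.

For slot $k$ put

$$
X=e^{K(t_k-t_{k-1})},\qquad Y_\sigma=\int_{t_{k-1}}^{t_k}e^{K(t_k-t)}D_\sigma(t)\,e^{K^\top(t_k-t)}dt .
$$

Then $Y_\sigma\succeq0$ and $Y_1-Y_0=\Omega-X\Omega X^\top$. With two fresh pairs of vacuum modes $\mathbf b_0,\mathbf b_1$, define

$$
\begin{pmatrix}a'\\z'\end{pmatrix}=X\begin{pmatrix}a\\z\end{pmatrix}+\sqrt{Y_1}\,\mathbf b_1+\sqrt{Y_0}\,\mathbf b_0^\dagger .
$$

The commutators of $(a',z')$ with their adjoints form the matrix $X\Omega X^\top+Y_1-Y_0=\Omega$, and $[a',z']=0$. So $a'$ is a bosonic mode, and the real and imaginary parts of $z'$ commute with each other and with that mode.

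Measuring $z'$ and returning $a'$ is therefore a valid instrument, conditioned on the classical value $z$. The sequence of these instruments has the form of Eq. (2).

**Equality of the processes.** Both processes are phase-insensitive Gaussian channels with real coefficients and zero-mean noise. They have the same drift, and hence the same linear map from inputs to outputs. It remains to compare the noise for arbitrary real weights.

In the classical model, $\langle\mathcal N^\dagger\mathcal N\rangle=\int_0^T\phi^\top D_0\phi\,dt$. The equation for $U$ in (B1) alone implies

$$
\phi^\top D_\sigma\phi=\gamma_P(N_P+\sigma)u^2+2g\sigma uU+\gamma_MN_MU^2-\frac d{dt}\left(xU^2\right). \tag{C2}
$$

Integrating with $\sigma=0$, $x(0)=\bar n$ and $U(T)=0$ reproduces Eq. (B2). The two channels $\mathcal W$ coincide. ∎

## Appendix D: Violation for $T>T_*$

Assign a value $\sigma\in\{0,1\}$ to each slot. By Eq. (B1), $u_k^2-v_k^2=\int(\gamma_Pu^2+2guU)\,dt$ over slot $k$. Since $(y)_+\ge\sigma y$, Eqs. (B2) and (B3) give

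$$
w\le\mathcal Q:=\bar nU(0)^2+\int_0^T\left[\gamma_P(N_P+\sigma)u^2+2g\sigma uU+\gamma_MN_MU^2\right]dt . \tag{D1}
$$

We first make $\mathcal Q$ negative with a freely chosen function $u(t)$, imposing only $\dot U=\gamma_MU/2-gu$ and $U(T)=0$. The method is the completion of squares familiar from linear-quadratic control.

Fix $t_e<T_*$. On $[0,t_e]$ let $\sigma(t)$ be the branch that attains the maximum in $F(x(t))$. It switches at most twice, because $x$ is strictly decreasing. For this branch $D_\sigma$ is singular, and we choose $\phi$ in its kernel:

$$
u=-\frac{g(x+\sigma)}{\gamma_P(N_P+\sigma)}\,U,\qquad U(t_e)=1 .
$$

This determines $U$ through a linear equation with bounded coefficients. By Eq. (C2), the initial term of $\mathcal Q$ and the integral up to $t_e$ add up to $x(t_e)$.

On $[t_e,T]$ take $\sigma=0$, $U=(T-t)/(T-t_e)$ and $u=(\gamma_MU/2-\dot U)/g$. Since $T-t_e>T-T_*>0$, this interval contributes at most a constant $C$ independent of $t_e$. Hence $\mathcal Q\le x(t_e)+C$, which is negative for $t_e$ close enough to $T_*$.

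Now fix such a $t_e$. Choose slots of length at most $\Delta$ whose endpoints include $t_e$ and the switching times, and use the weights $u_k=u(t_k^-)$. Let $(\tilde u,\tilde U)$ be the resulting solution of Eq. (B1).

The function $u$ is Lipschitz within each slot, so $|\tilde u-u|\le C'\Delta\,(1+\sup|\tilde U|)$ for a constant $C'$. The difference $\tilde U-U$ obeys a linear equation driven by $\tilde u-u$. Both differences are therefore uniformly $O(\Delta)$. The value of $\mathcal Q$ changes by $O(\Delta)$, and Eq. (D1) gives $w<0$ for small enough $\Delta$. ∎

## Appendix E: Squeezing pulses

**The witness in quadratures.** For real weights put $u_k^{q}=u_k+u_k'$ and $u_k^{p}=u_k-u_k'$, and likewise for $v_k$. Because $K$ is real, the position and momentum quadratures evolve separately. Each has its own solution $(u^j,U^j)$ of Eq. (B1), where $j=q,p$. A pulse that multiplies a memory quadrature by some factor multiplies the corresponding $U^j$ by the same factor, going backward in time.

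If $U^q(0)=U^p(0)=0$, the noise variances are

$$
V_j=\int_0^T\left[\Gamma_P(u^j)^2+\Gamma_M(U^j)^2\right]dt .
$$

Adding the vacuum noise of the inputs and of the detection gives

$$
R=\tfrac12(V_q+V_p)+\tfrac12\sum_k\left(u_k^2+u_k'^2+v_k^2+v_k'^2\right).
$$

With $\max\{y,y'\}=\frac12(y+y'+|y-y'|)$, Eq. (4) becomes

$$
2w=V_q+V_p-\sum_k|d_k|,\qquad d_k=u_k^qu_k^p-v_k^qv_k^p . \tag{E1}
$$

**The weights.** Let the first pulse multiply the memory momentum by $e^{-r}$ and the second by $e^{r}$. In the notation of Eq. (B4), with $h=e^rs\eta>0$, choose

$$
(u_1^q,\dots,u_4^q)=(0,\,-c_M,\,1,\,0),\qquad (u_1^p,\dots,u_4^p)=\left(-c_M(s^2+c_M^2)\eta,\ sh,\ 0,\ \eta\right).
$$

In the $q$ sector, slot 3 maps $(1,0)\mapsto(c_P,s)$, and slot 2 maps $(-c_M,s)\mapsto(-c_Pc_M-s^2,0)$. Thus $U^q$ vanishes at both pulses, and the whole sector vanishes in slots 1 and 4.

In the $p$ sector, going backward:

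1. Slot 4 gives $U^p=s\eta$, which the pulse at $t_3$ turns into $h$.
2. Slot 3 maps $(0,h)\mapsto(-sh,\,c_Mh)$.
3. Slot 2 maps $(sh,\,c_Mh)\mapsto\left((c_P-c_M)sh,\ (s^2+c_M^2)h\right)$.
4. The pulse at $t_1$ gives $U^p=(s^2+c_M^2)s\eta$, and slot 1 cancels it, so $U^p(0)=0$.

**Equal baths.** Here $d_3=-d_2=csh$ and $d_1=d_4=0$, so $\sum_k|d_k|=\lambda^2h\sin2g\tau$. Slot $k$ contributes $(\bar N+\frac12)(1-\lambda^2)|\phi(t_k^-)|^2$ to the variance of each sector. Hence

$$
V_q=(\bar N+\tfrac12)(1-\lambda^4),\qquad V_p=V_q\left[h^2+\eta^2(1-\lambda^2+\lambda^4)\right]=V_q\,h^2\Lambda^2 .
$$

Choosing $h=1/\Lambda$ in Eq. (E1) gives Eq. (11).

**General baths.** At fixed $h$ and small $\tau$, letting $r\to\infty$ sends $\eta\to0$. Using $c_{P,M}=1+O(\tau)$ and $s=g\tau+O(\tau^2)$, Eq. (E1) tends to

$$
w=\tau\left(\Gamma_P+\Gamma_Mh^2-gh\right)+O(\tau^2).
$$

The bracket is negative for some $h$ exactly when $g^2>4\Gamma_P\Gamma_M$. In that case $w<0$ for small $\tau$, and by continuity this already holds at a finite $r$.

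**Converse.** Use the instruments of App. C with the constant function $x\equiv-\frac12$. The matrices in Eq. (C1) then have off-diagonal entries $\mp g/2$ and lower right entry $\Gamma_M$. Both are positive semidefinite when $g^2\le4\gamma_PN_P\Gamma_M$. Their mean is $\operatorname{diag}(\Gamma_P,\Gamma_M)$, which is the symmetrized noise of Eq. (3).

Draw $z(0)$ from the Wigner function of the initial memory state. Whenever a Gaussian channel acts on $\mathcal M$, apply its affine map to $z$ and add classical Gaussian noise with its covariance. This classical-memory process has the same means, linear response and symmetrized noise as the quantum process. Both are Gaussian, so they coincide. ∎

## Appendix F: Limits of two snapshots

With $T=2\tau$, the first BKP snapshot is the channel $a_1=ca+\sqrt{y_1}\,b_1+\sqrt{y_0}\,b_0^\dagger$. Here $b_0,b_1$ are vacuum modes, $c=\lambda\cos g\tau$, and

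$$
y_0=\bar n\lambda^2\sin^2g\tau+\bar N(1-\lambda^2),\qquad y_1=y_0+1-c^2 .
$$

The second snapshot multiplies the amplitude by $-\lambda^2$ and adds normally ordered noise $\bar N(1-\lambda^4)$.

Put $\sqrt{y}=(1-c)/(\sqrt{y_1}+\sqrt{y_0})$ and define

$$
z=a+\sqrt y\,(b_1-b_0^\dagger)-a_1 .
$$

Direct calculation gives $[z,a_1]=[z,a_1^\dagger]=[z,z^\dagger]=0$. Thus $z$ can be recorded classically while the first snapshot is realized.

Displacing the probe by $z$ restores the input up to additive noise $y$. A pure loss with amplitude factor $-\lambda^2$, followed by extra classical noise, then produces the second snapshot whenever $y\le\bar N(\lambda^{-4}-1)$.

For $\bar N\gg1$, $g\tau\ll1$ and $\Gamma=\theta g^2\tau$, this condition reads

$$
8\theta\left(\sqrt{\bar n+\theta+1}+\sqrt{\bar n+\theta}\right)^2\ge1 .
$$

At $\bar n=0$ it is $\theta\ge1/(8+4\sqrt2)\approx0.073$. For any $\bar n$ it holds once $\theta\ge1/(32\bar n+8)$. These are the bounds quoted in Sec. III.
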